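# A short proof of spectral convergence for manifold pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fissmer and Hamenstädt proved that when manifold pairs converge in the Lipschitz topology, their Laplace spectra converge below the bottom of the spectrum of the escaping parts. We derive their theorem from one product-rule identity, applied to a cutoff $\chi$ and then to $1-\chi$. The same argument gives convergence in gaps of the spectrum of the escaping parts, and convergence of spectral measures at all energies.

## 1. The theorem

### Notation

Functions are real-valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. Let $X$ be a Riemannian manifold, not necessarily complete or connected. Let $H^1_0(X)$ be the $H^1$-closure of the compactly supported Lipschitz functions, let $\Delta_X\ge0$ be the Dirichlet Laplacian, and let $\sigma(X)$ be its spectrum. If $X$ is complete, then $H^1_0(X)=H^1(X)$ and $\Delta_X$ is the usual Laplacian. The smallest Rayleigh quotient of $X$ is $\mu_1(X)=\inf\sigma(X)$, with $\mu_1(\emptyset)=\infty$.

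Put $G_X=(1+\Delta_X)^{-1}$. By definition, $u=G_Xf$ is the element of $H^1_0(X)$ satisfying

$$\int_X(\nabla u\cdot\nabla w+uw)=\int_X fw\qquad\text{for all }w\in H^1_0(X).\tag{1}$$

Taking $w=u$ gives $\|u\|_{H^1}\le\|f\|$. For $\varphi\in C_c([0,\infty))$, the spectral theorem gives

$$\|\varphi(\Delta_X)\|=\sup_{\sigma(X)}|\varphi|,\qquad (\varphi(\Delta_X)f,f)=\int\varphi\,dm_f,$$

where $m_f$ is the spectral measure of $f$. Its total mass is $\|f\|^2$.

### Statement

The following definitions are those of [FH]. A *manifold pair* $(M,A)$ is a complete connected Riemannian manifold $M$ with a nonempty closed subset $A$. Write $B(A,R)$ for the open $R$-neighbourhood of $A$.

- The pairs $(M_i,A_i)$ *converge in the Lipschitz topology* to $(M,A)$ if there are $R_i\to\infty$, $\epsilon_i\to0$, and $(1+\epsilon_i)$-bilipschitz homeomorphisms $F_i$ from $B(A,R_i)$ onto a neighbourhood of $B(A_i,R_i)$ that map $A$ to $A_i$.
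- Open sets $\Omega_i\subset M_i\setminus A_i$ are *escaping* if $\Omega_i\supset M_i\setminus B(A_i,R_i-r_i)$ for some $r_i\to\infty$.
- Functions $f_i\in L^2(M_i)$ *converge effectively* to $f\in L^2(M)$ if $\int_{M_i\setminus B(A_i,R_i)}f_i^2\to0$ and $\int_{B(A,R_i)}(f_i\circ F_i-f)^2\to0$.

Let $W$ be open in $[0,\infty)$. Closed subsets $\Sigma_i$ of $W$ converge to a closed subset $\Sigma$ in the *Hausdorff topology for closed subsets of $W$* if:

- **(a)** every compact subset of $W$ that misses $\Sigma$ misses $\Sigma_i$ for large $i$;
- **(b)** every open subset of $W$ that meets $\Sigma$ meets $\Sigma_i$ for large $i$.

For $W=[0,\nu)$ this is the convergence established in [FH]: for all $b<\nu$ and $\delta>0$, eventually $\Sigma_i\cap[0,b]$ lies within $\delta$ of $\Sigma$, and $\Sigma\cap[0,b]$ lies within $\delta$ of $\Sigma_i$. See also Remark 1.

**Theorem A** (Fissmer–Hamenstädt). *Let $(M_i,A_i)\to(M,A)$ in the Lipschitz topology, let $\Omega_i$ be escaping, and let $\nu\le\liminf\mu_1(\Omega_i)$. Then $\sigma(M_i)\cap[0,\nu)\to\sigma(M)\cap[0,\nu)$ in the Hausdorff topology for closed subsets of $[0,\nu)$. Moreover, every $f\in H^1(M)$ whose spectral measure is supported in $[0,\nu)$ is an effective limit of functions $f_i\in H^1(M_i)$ with $m_{f_i}\to m_f$ weakly.*

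We prove the following stronger statement. Since $\sigma(\Omega_i)\subset[\mu_1(\Omega_i),\infty)$, Theorem A follows by taking $W=[0,\nu)$.

**Theorem.** *Let $(M_i,A_i)\to(M,A)$ in the Lipschitz topology, and let $\Omega_i$ be escaping.*

1. *Let $W$ be open in $[0,\infty)$, and suppose that every compact subset of $W$ misses $\sigma(\Omega_i)$ for large $i$. Then $\sigma(M_i)\cap W\to\sigma(M)\cap W$ in the Hausdorff topology for closed subsets of $W$.*
2. *Every $f\in H^1(M)$ is an effective limit of functions $f_i\in H^1(M_i)$ with $m_{f_i}\to m_f$ weakly.*

## 2. Previous work and what is new

Colbois and Courtois [CC] treated closed manifolds converging to a manifold of finite volume, and eigenvalues below the essential spectrum of the limit. In Theorem A the set $A$ may be noncompact and $[0,\nu)$ may contain essential spectrum, so min–max and compactness arguments do not suffice. The later theorem of Liu and Vargas Pallete [LV], on geometrically finite limits, again concerns discrete eigenvalues.

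The only proof of Theorem A that I know is the original one in [FH, §2]. (Numbering refers to the arXiv version.) It has four stages:

- a Rayleigh quotient estimate for functions with disjoint supports (Lemma 2.1);
- a four-step localization of functions with narrow spectral support, using a shell chosen by pigeonhole (Lemma 2.2);
- a two-sided comparison with the Dirichlet problem on $B(A,R)$, using three-term spectral decompositions (Corollary 2.3);
- a passage to the limit through these Dirichlet problems (Proposition 2.4).

The general theories of operators on varying Hilbert spaces do not give Theorem A directly. Generalized norm resolvent convergence [P, TWXZ] forces the whole spectrum to converge, which can fail here. Generalized strong convergence [KS, TWXZ], once verified, gives (b) and the convergence of spectral measures, but not (a). Bögli [B] confines the failure of (a) to a "limiting essential spectrum", which must then be located separately.

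**What is new is the proof.** We regard $\Omega_i$ as a second model for $M_i$, on the same footing as $M$, and apply one lemma to both models. This gives formula (3) below, from which (a) is immediate. None of the four stages above is needed. The proof estimates no Rayleigh quotient and uses no approximate eigenfunctions, truncation of $M$, or smoothing of boundaries. Part 1 of the Theorem for general $W$ goes beyond [FH] and requires no extra argument.

The tools are classical. Slowly varying cutoffs come from IMS localization; see [CFKS, Ch. 3] and [LS]. The identity in the Lemma is a weak form of the geometric resolvent identity, and comparing resolvents through quadratic forms in this way follows Post [P, Appendix A]. The polynomial approximation step is as in [RS, Theorem VIII.20].

We use none of these results as a black box. Beyond basic measure theory, we need only the spectral theorem, the Weierstrass approximation theorem, and bilipschitz change of variables for Sobolev functions [Z, §2.2].

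## 3. The proof

**Lemma.** *Let $X_i$ and $Y_i$ be Riemannian $n$-manifolds. Suppose that a locally $(1+\epsilon_i)$-bilipschitz homeomorphism identifies an open subset of $X_i$ with an open subset of $Y_i$, and call both $U_i$. Let $\chi_i:U_i\to[0,1]$ be locally Lipschitz and vanish outside a set $S_i\subset U_i$ that is closed in both $X_i$ and $Y_i$. Define*

$$J_i:L^2(X_i)\to L^2(Y_i),\qquad J_if=\chi_if\ \text{ on }U_i,\qquad J_if=0\ \text{ elsewhere}.$$

*Assume that $\epsilon_i\to0$, and that $\|\nabla\chi_i\|_\infty$ is finite and tends to $0$. Then $J_i$ maps $H^1_0(X_i)$ into $H^1_0(Y_i)$, and for every $\varphi\in C_c([0,\infty))$,*

$$\|\varphi(\Delta_{Y_i})J_i-J_i\,\varphi(\Delta_{X_i})\|\to0.\tag{2}$$

*Proof.* We drop the index $i$. Almost everywhere on $U$, the two metrics are comparable within a factor $1+O(\epsilon)$, and so are the two volume forms. In particular $\|J\|=O(1)$.

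Since $S$ is closed in both manifolds, multiplication by $\chi$ takes compactly supported Lipschitz functions on either manifold to such functions on the other. It is bounded for the $H^1$ norms by the product rule. Hence it maps each of $H^1_0(X)$ and $H^1_0(Y)$ into the other.

Take unit vectors $f\in L^2(X)$ and $h\in L^2(Y)$. Put $u=G_Xf$ and $v=G_Yh$; both have $H^1$ norm at most $1$. Testing (1) with $\chi u$ on $Y$ and with $\chi v$ on $X$ gives

$$\int_Y\chi uh=\int_Y\big(\nabla(\chi u)\cdot\nabla v+\chi uv\big),\qquad 
\int_X\chi fv=\int_X\big(\nabla u\cdot\nabla(\chi v)+\chi uv\big).$$

All the integrands vanish outside $U$. By Cauchy–Schwarz, the second identity therefore also holds in the metric of $Y$, up to an error $O(\epsilon)$. Subtracting it from the first, we get

$$\big((JG_X-G_YJ)f,\,h\big)=\int_U\nabla\chi\cdot(u\nabla v-v\nabla u)+O(\epsilon).$$

Thus $\|JG_X-G_YJ\|=O(\|\nabla\chi\|_\infty+\epsilon)\to0$.

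Since $G_X$ and $G_Y$ are contractions, telescoping gives

$$\|JG_X^k-G_Y^kJ\|\le k\,\|JG_X-G_YJ\|.$$

So (2) holds when $\varphi(t)$ is a polynomial in $(1+t)^{-1}$. By the Weierstrass theorem, every $\varphi\in C_c([0,\infty))$ is a uniform limit of such functions. As $\|J\|=O(1)$, (2) follows. ∎

*Proof of the Theorem.* We may assume that all $r_i>0$. Use $F_i$ to identify $U_i=B(A_i,R_i)$ with its preimage in $M$. Let $\chi_i$ be the continuous function of $d=\operatorname{dist}(\cdot,A_i)$ that equals $1$ for $d\le R_i-r_i$, equals $0$ for $d\ge R_i-r_i/2$, and is affine in between. It is $(2/r_i)$-Lipschitz on $M_i$.

The Lemma applies twice, both times with $Y_i=M_i$.

- Take $X_i=M$ and the cutoff $\chi_i$. The set $\{d\le R_i-r_i/2\}\subset U_i$ is closed in $M_i$, hence complete. So its bilipschitz copy in $M$ is complete, hence closed. Call the resulting operator $J_i$.
- Take $X_i=\Omega_i$, included in $M_i$, and the cutoff $1-\chi_i$. This cutoff vanishes outside the closed set $\{d\ge R_i-r_i\}\subset\Omega_i$. Call the resulting operator $K_i$.

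Every $h\in L^2(M_i)$ satisfies $h=J_i(h|_{U_i})+K_i(h|_{\Omega_i})$, where $h|_{U_i}$ is extended by zero to $M$. Apply (2) to both terms. For each $\varphi\in C_c([0,\infty))$ we obtain

$$\varphi(\Delta_{M_i})h=J_i\,\varphi(\Delta_M)(h|_{U_i})+K_i\,\varphi(\Delta_{\Omega_i})(h|_{\Omega_i})+E_ih,\qquad\|E_i\|\to0.\tag{3}$$

**Part 1, condition (a).** Let $C\subset W\setminus\sigma(M)$ be compact. Choose $\varphi$ equal to $1$ on $C$, with compact support in $W\setminus\sigma(M)$. Then $\varphi(\Delta_M)=0$, and $\varphi(\Delta_{\Omega_i})=0$ for large $i$. By (3),

$$\sup_{\sigma(M_i)}|\varphi|=\|\varphi(\Delta_{M_i})\|\to0.$$

So $\sigma(M_i)$ misses $C$ for large $i$.

**Part 2.** Since $A_i$ misses $\Omega_i$, we have $\chi_i=1$ on $A_i$. Hence, for fixed $x\in M$ and large $i$,

$$1\ge\chi_i(F_ix)\ge1-2(1+\epsilon_i)\operatorname{dist}(x,A)/r_i.$$

So $\chi_i$, viewed on $M$ and extended by zero, tends to $1$ pointwise. By dominated convergence and the comparison of volume forms, for all $f,g\in L^2(M)$,

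$$J_if\to f\ \text{ effectively},\qquad (J_if,J_ig)\to(f,g).\tag{4}$$

Put $f_i=J_if$, which lies in $H^1(M_i)$ if $f\in H^1(M)$. By (2) and (4), for every $\varphi\in C_c([0,\infty))$,

$$\int\varphi\,dm_{f_i}=\big(J_i\varphi(\Delta_M)f,\,J_if\big)+o(1)\longrightarrow\int\varphi\,dm_f.\tag{5}$$

The total masses also converge, by (4). Hence $m_{f_i}\to m_f$ weakly.

**Part 1, condition (b).** Suppose that an open set $V\subset W$ meets $\sigma(M)$. Choose $\varphi\in C_c(V)$ with $\varphi(\Delta_M)\ne0$, and then $f\in L^2(M)$ with $\int\varphi\,dm_f\ne0$. By (5), $\int\varphi\,dm_{f_i}\neq0$ for large $i$, so $V$ meets $\sigma(M_i)$. ∎

This completes the proof of Theorem A.

## 4. Complements

Proposition 2.4 of [FH] adds two refinements to Theorem A, on the supports of the spectral measures and on eigenfunctions. Both follow from the formulas above. The second has to allow linear combinations when the eigenvalue is multiple (Remark 2).

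**Corollary.** *Assume the hypotheses of Theorem A, with $\nu>0$.*

1. *The functions $f_i$ in Theorem A can be chosen with spectral measures supported in $[0,\nu)$.*
2. *Let $\lambda<\nu$ be an isolated eigenvalue of $M$ of finite multiplicity $k$. Let $I$ be a compact neighbourhood of $\lambda$ in $[0,\nu)$ with $I\cap\sigma(M)=\{\lambda\}$. For large $i$, the set $\sigma(M_i)\cap I$ consists of exactly $k$ eigenvalues counted with multiplicity, and they tend to $\lambda$. Every $\lambda$-eigenfunction in $L^2(M)$ is an effective limit of linear combinations of the corresponding eigenfunctions.*

*Proof.* (1) Choose $b_i<\nu$ with $b_i\to\nu$, and put $\tilde f_i=\mathbf 1_{[0,b_i]}(\Delta_{M_i})f_i\in H^1(M_i)$. For each $b<\nu$, weak convergence gives

$$\limsup\|f_i-\tilde f_i\|^2\le m_f([b,\infty)).$$

The right side tends to $0$ as $b\to\nu$. So $\|f_i-\tilde f_i\|\to0$, and replacing $f_i$ by $\tilde f_i$ changes neither the effective limit nor the weak limit.

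(2) Choose a continuous $\varphi$ supported in $I$ and equal to $1$ near $\lambda$. Then $\varphi(\Delta_M)$ is the projection onto the $\lambda$-eigenspace. By (a), $\sigma(M_i)\cap I$ eventually lies in any given neighbourhood of $\lambda$. So for large $i$, $P_i=\varphi(\Delta_{M_i})$ is the spectral projection of $M_i$ for $I$.

By (3), $P_i$ is within $o(1)$ of an operator of rank at most $k$. Hence its rank is eventually at most $k$. If $f$ is a $\lambda$-eigenfunction, then $\|P_iJ_if-J_if\|\to0$ by (2). By (4), $P_iJ_if\to f$ effectively, and $P_iJ_i$ takes an orthonormal basis of the eigenspace to an asymptotically orthonormal family. So the rank of $P_i$ is eventually exactly $k$. ∎

**Remark 1.** The topology in Theorem A cannot be replaced by Euclidean Hausdorff distance on all of $[0,\nu)$. Let $M_i$ be the circle of radius $1+1/i$, let $A_i$ be a point, and let $\Omega_i$ be an open arc of length $\pi$ missing $A_i$. These arcs are escaping for large $i$, with $R_i=2i$ and $r_i=i$, and $\mu_1(\Omega_i)=1$. For $\nu=1$ we have $\sigma(M_i)\cap[0,1)=\{0,(1+1/i)^{-2}\}$, whereas $\sigma(M)\cap[0,1)=\{0\}$.

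**Remark 2.** For $k=1$, the Corollary gives an effective limit of eigenfunctions, as stated in [FH, Proposition 2.4(3)]. For $k>1$ this can fail. Give the torus $(\mathbb R/2\pi\mathbb Z)^2$ the metrics $dx^2+(1+1/i)^2dy^2$, with $F_i$ the identity, $A_i=M_i$ and $\Omega_i=\emptyset$. On $M_i$ the functions $\cos x$ and $\cos y$ have different eigenvalues, so every eigenfunction of $M_i$ is orthogonal to one of them. Hence no sequence of eigenfunctions converges effectively to the eigenfunction $\cos x+\cos y$ of $M$.

## References

- [B] S. Bögli, *Local convergence of spectra and pseudospectra*, arXiv:1605.01041.
- [CC] B. Colbois, G. Courtois, *Convergence de variétés et convergence du spectre du laplacien*, Ann. Sci. École Norm. Sup. (4) 24 (1991), 507–518.
- [CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.
- [FH] K. Fissmer, U. Hamenstädt, *Spectral convergence of manifold pairs*, Comment. Math. Helv. 80 (2005), 725–754; arXiv:math/0209051.
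- [KS] K. Kuwae, T. Shioya, *Convergence of spectral structures: a functional analytic theory and its applications to spectral geometry*, Comm. Anal. Geom. 11 (2003), 599–673.
- [LS] Y. Last, B. Simon, *The essential spectrum of Schrödinger, Jacobi, and CMV operators*, J. Anal. Math. 98 (2006), 183–220.
- [LV] B. Liu, F. Vargas Pallete, *Uniform spectral gap and orthogeodesic counting for strong convergence of Kleinian groups*, arXiv:2204.08597.
- [P] O. Post, *Spectral convergence of non-compact quasi-one-dimensional spaces*, arXiv:math-ph/0512081.
- [RS] M. Reed, B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.
- [TWXZ] G. Teschl, Y. Wang, B. Xie, Z. Zhou, *On generalized strong and norm resolvent convergence*, arXiv:2601.10476.
- [Z] W. Ziemer, *Weakly Differentiable Functions*, Springer, 1989.
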